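\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{mainproposition}{Main Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Dirac-harmonic maps from degenerating spin surfaces: the Ramond case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a generalized energy identity for Dirac-harmonic maps of bounded energy along arbitrary degenerations of spin surfaces. At a Ramond node a second neck term appears, carried by the spinor. We compute this term and show that it can take any nonnegative value. We also prove that Ramond singularities are removable and that every neck is exponentially close to a Dirac-geodesic, which need not be a geodesic.
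\end{abstract}

\section{Introduction}

Dirac-harmonic maps, introduced by Chen, Jost, Li and Wang \cite{CJLW2}, couple a map $\phi$ from a spin surface into a closed Riemannian manifold $N$ with a spinor field $\psi$ along $\phi$. The energies $E(\phi)=\int|d\phi|^2$ and $E(\psi)=\int|\psi|^4$ are conformally invariant. On a fixed surface, sequences of bounded energy are compact in $W^{1,2}\times L^4$ modulo bubbles \cite{CJLW1,Za}. To compactify the space of solutions over the moduli space of spin surfaces, one also has to control degenerating domains.

Let therefore
\begin{equation}\label{seq}
(\phi_n,\psi_n):(M_n,h_n,c_n,\mathfrak S_n)\to N,\qquad E(\phi_n)+E(\psi_n)\le\Lambda,
\end{equation}
be smooth Dirac-harmonic maps. Here $M_n$ is a closed surface of genus $g>1$ with hyperbolic metric $h_n$, complex structure $c_n$ and spin structure $\mathfrak S_n$. Suppose that $M_n$ degenerates to a punctured spin surface $M$ by collapsing $p$ geodesics of lengths $l_n^j\to0$, and let $\overline M$ be $M$ with its punctures filled in. The collar around the $j$-th geodesic is conformal to a flat cylinder
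\[
P_n^j=[-T_n^j,T_n^j]\times S^1,\qquad 2T_n^j=2\pi^2/l_n^j+O(1).
\]
The $j$-th node is of \emph{Neveu-Schwarz type} if spinors are antiperiodic around $P_n^j$, and of \emph{Ramond type} if they are periodic. With $\mathcal T$ the generalized Hopf differential \eqref{hopf}, put
\begin{equation}\label{ab}
\alpha_n^j=\int_{\{t\}\times S^1}\mathcal T(\phi_n,\psi_n)\,d\theta,\qquad
\beta_n^j(t)=\int_{\{t\}\times S^1}|\psi_n|^2\,d\theta .
\end{equation}
The first integral does not depend on $t$. The second one does.

When all nodes are of Neveu-Schwarz type, Zhu \cite{Z1} proved that the spinors lose no energy on the necks, while the maps lose $\lim|\re\alpha_n^j|\,2\pi^2/l_n^j$ at the $j$-th node, as harmonic maps do \cite{Z2}. He left open both the removability of Ramond singularities and the energy identity at Ramond nodes. Still for Neveu-Schwarz nodes, Jost, Liu and Zhu \cite{JLZ} showed that the necks converge to geodesics and computed their length, extending the work of Chen, Li and Wang \cite{CLW} on harmonic maps. Jost and J.~Zhu \cite{JZ1} allow Ramond punctures, but for a Sacks-Uhlenbeck perturbation of the system, with nonpositively curved target and under a uniform spectral gap assumption.

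In this paper we answer both questions of \cite{Z1}. We regard $\psi$ as a pair of half-differentials with values in $\phi^*TN\otimes\C$; see Section 2.

\begin{theorem}\label{thmA}
Let $(\phi,\psi)$ be a smooth Dirac-harmonic map of finite energy on the punctured disk $D\setminus\{0\}$ with the Ramond spin structure. Then $\phi$ extends smoothly to $D$, and
\[
\psi=(u_1,u_2)\,z^{1/2}(dz)^{1/2},
\]
where $u_1,u_2$ are smooth sections of $\phi^*TN\otimes\C$ over $D$. In particular $|\psi|=O(|z|^{1/2})$.
\end{theorem}

We then say that $(\phi,\psi)$ is a Dirac-harmonic map on $D$ with a \emph{Ramond point} at $0$. Our main result makes no assumption on the nodes.

\begin{theorem}\label{thmB}
For a subsequence of \eqref{seq} there exist
\begin{itemize}
\item a Dirac-harmonic map $(\phi,\psi)$ on $\overline M$, with Ramond points at the Ramond punctures, to which $(\phi_n,\psi_n)$ converges in $C^\infty_{loc}$ on $M$ minus a finite set,
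\item finitely many bubbles $(\omega^a,\zeta^a):S^2\to N$, each a Dirac-harmonic map with either two Ramond points or none,
\item for each $j$, a subdivision of $[-T_n^j,T_n^j]$ into intervals $I_n^{j,0},\dots,I_n^{j,k_j}$ (the necks), with lengths $d_n^{j,i}\to\infty$ and midpoints $m_n^{j,i}$,
\end{itemize}
such that
\begin{align}
\lim_{n\to\infty}E(\phi_n)&=E(\phi)+\sum_aE(\omega^a)+\sum_{j=1}^p\mu^j,
&\mu^j&=\lim_{n\to\infty}|\re\alpha_n^j|\,\frac{2\pi^2}{l_n^j},\label{id1}\\
\lim_{n\to\infty}E(\psi_n)&=E(\psi)+\sum_aE(\zeta^a)+\sum_{j=1}^p\nu^j,
&\nu^j&=\sum_{i=0}^{k_j}\lim_{n\to\infty}\frac{d_n^{j,i}}{2\pi}\,\beta_n^j(m_n^{j,i})^2.\label{id2}
\end{align}
At a Neveu-Schwarz node $\nu^j=0$. At every node, $|\im\alpha_n^j|\le Ce^{-c/l_n^j}$ for some $c,C>0$, and $\nu^j$ can be computed without the subdivision:
\begin{equation}\label{intr}
\nu^j=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{2\pi}\int_{\{t:\ \beta_n^j(t)\le\delta\}}\beta_n^j(t)^2\,dt .
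\end{equation}
\end{theorem}

\begin{corollary}\label{corA}
The subsequence converges in $W^{1,2}\times L^4$ modulo bubbles, that is, its necks carry no energy in the limit, if and only if $\mu^j=0$ at every node and $\nu^j=0$ at every Ramond node.
\end{corollary}

Next we describe the necks. By a \emph{Dirac-geodesic} we mean a curve $\gamma$ in $N$ together with a pair $\sigma=(\xi_1,\xi_2)$ of complex vector fields along it such that
\begin{equation}\label{dg}
\nabla_t\sigma=0,\qquad \nabla_t\dot\gamma=\Omega(\sigma)\dot\gamma,\qquad\text{where }\ \Omega(\sigma)=\re R(\xi_1,\xi_2)
\end{equation}
and $R$ is the curvature tensor of $N$. This is the equation of \cite{CJSZ}, with a two-component spinor.

\begin{theorem}\label{thmC}
Fix a neck in Theorem \ref{thmB} and drop the indices $j,i$. There are constants $C,R_0$ and Dirac-geodesics $(\gamma_n,\sigma_n)$, with $\sigma_n=0$ at a Neveu-Schwarz node, such that
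\begin{equation}\label{shadow}
|\phi_n-\gamma_n|+|\partial_t\phi_n-\dot\gamma_n|+|\partial_\theta\phi_n|+|\psi_n-\sigma_n|\le Ce^{-\dist(t,\partial I_n)/4}
\end{equation}
for all $t\in I_n$ with $\dist(t,\partial I_n)\ge R_0$. Along a subsequence, the length of $\gamma_n|_{I_n}$ tends to
\[
\ell=\lim_{n\to\infty}d_n\sqrt{|\re\alpha_n|/2\pi}\in[0,\infty].
\]
Suppose $\ell>0$. Put $v_n=|\dot\gamma_n|$ and $t=m_n+s/v_n$. Along a further subsequence, $\kappa=\lim|\sigma_n|^2/v_n$ exists in $[0,\infty]$ and the following limits hold locally uniformly for $|s|<\ell/2$.
\begin{itemize}
\item[(1)] If $\kappa<\infty$, then $(\phi_n,v_n^{-1/2}\psi_n)$ converges to a Dirac-geodesic $(\gamma,\sigma)$ of unit speed with $|\sigma|^2=\kappa$.
\item[(2)] If $\kappa=\infty$, then $(\phi_n,\psi_n/|\sigma_n|)$ converges to a Lipschitz curve $\gamma$ with a parallel unit spinor $\sigma$, and $\Omega(\sigma)\dot\gamma=0$ almost everywhere.
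\end{itemize}
If the neck carries positive map energy in the limit, then $\ell=\infty$, case (1) occurs, and $\kappa^2$ is the ratio of its spinor energy to its map energy.
\end{theorem}

At Neveu-Schwarz nodes this recovers the geodesic limits and the length formula of \cite{JLZ}. There, too, \eqref{shadow} compares the entire neck with a single geodesic, even when its length diverges.

The new phenomena in these theorems all occur on closed surfaces. Below, $S^2$ carries the round metric of curvature one.

\begin{theorem}\label{thmD}
\begin{itemize}
\item[(1)] Take any degenerating sequence of spin surfaces and assign a number $\nu^j\ge0$ to each Ramond node. Along a subsequence there are Dirac-harmonic maps into $S^2$, with bounded energy, no bubbles and $\mathcal T\equiv0$, whose spinor neck terms are the given $\nu^j$.
\item[(2)] For every $N$ and every $g>1$, every periodic Dirac-geodesic of unit speed is the limit of a Ramond neck of positive energy, and every pair $(\mu,\nu)\in[0,\infty)^2$ occurs as the pair of neck terms at a Ramond node. For $N=S^2$ there are limit necks which are not geodesics.
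\item[(3)] For $N=S^2$ and every $g>1$, there are sequences with $\mathcal T\equiv0$ in which bubbles cut a Ramond collar into three necks, and the spinor energies of the middle neck and of the outer necks are prescribed independently. The middle neck may have length $o(T_n)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corB}
Fix a degenerating sequence of spin surfaces. The necks carry no spinor energy, for all targets and all subsequences of Dirac-harmonic maps of bounded energy, if and only if all nodes are of Neveu-Schwarz type.
\end{corollary}

Thus the hypothesis of \cite{Z1} is exactly the condition under which its spinor identity always holds. By part (3), the sum in \eqref{id2} cannot be replaced by a single term built from $l_n^j$, $\alpha_n^j$ and $\beta_n^j(0)$.

The difficulty at a Ramond node is that the Dirac operator of the circle has a kernel, so the spinor need not decay along the collar (compare \cite{Ba}). We differentiate the whole system in the angular direction, which removes this kernel, and then compare the solution with an exact solution independent of the angle. Exponential decay of angular derivatives is a familiar tool for harmonic maps \cite{Pa,CLW}. The comparison is in the spirit of the center manifold reduction for elliptic equations on cylinders \cite{Ki}. Necks that solve a perturbed geodesic equation also arise for approximate harmonic maps \cite{LLZ}.

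Section 2 fixes the notation and states the results that we quote. Section 3 contains the analysis on cylinders and the proof of Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Section 4, and Theorem \ref{thmD} in Section 5.

\section{Notations and preliminaries}

We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In a frame $\{\partial_a\}$ of $TN$, the equations of a Dirac-harmonic map are
\[
\slashed D\psi=0,\qquad
\tau(\phi)=\tfrac12\langle\psi^a,e_k\cdot\psi^b\rangle\,R(\partial_a,\partial_b)\,d\phi(e_k),
\]
where $\tau$ is the tension field and $e_1,e_2$ is an orthonormal frame of the domain. Let $w=t+i\theta$ be a holomorphic coordinate. By conformal invariance we may use the metric $|dw|^2$. Represent Clifford multiplication by
\[
e_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad e_2=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},
\]
and call the two components of $\psi$ respectively $f_1$ and $\overline{f_2}$. Extending $R$ complex multilinearly, we obtain the system
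\begin{equation}\label{DH}
\nabla_{\bar w}f_1=\nabla_{\bar w}f_2=0,\qquad \tau(\phi)=2\re\big(R(f_1,f_2)\phi_{\bar w}\big).
\end{equation}
A spin structure is a holomorphic square root $L$ of the canonical bundle $\mathcal K$, and $f_k\,(dw)^{1/2}$ is a global section of $L\otimes\phi^*TN$. The system \eqref{DH} has the same form in every holomorphic coordinate. From now on we write $\psi=(f_1,f_2)$, so that $|\psi|^2=|f_1|^2+|f_2|^2$. For a domain $U$ we put $E(\phi,\psi;U)=E(\phi;U)+E(\psi;U)$.

With a dot for the complex bilinear extension of the metric, the holomorphic quadratic differential of \cite{CJLW2} is $\mathcal T\,dw^2$, where
\begin{equation}\label{hopf}
\mathcal T(\phi,\psi)=4\,\phi_w\cdot\phi_w+f_1\cdot\nabla_wf_2-f_2\cdot\nabla_wf_1 .
\end{equation}

The solutions of \eqref{DH} that are independent of $\theta$ are the Dirac-geodesics \eqref{dg}. Since $\Omega(\sigma)$ is skew-symmetric, $|\dot\gamma|$ and $|\sigma|$ are constant, and a Dirac-geodesic exists on all of $\R$ for any initial data. If $(\gamma,\sigma)$ is a Dirac-geodesic and $v>0$, then so is $(\gamma(vt),\sqrt v\,\sigma(vt))$.

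Let $S^1=\R/2\pi\Z$ and $P_{a,b}=[a,b]\times S^1$. On such a cylinder $f_1,f_2$ are periodic in $\theta$ in the Ramond case and antiperiodic in the Neveu-Schwarz case. We identify a half-cylinder with a punctured disk by $z=e^{-w}$. Then $(dw)^{1/2}=iz^{-1/2}(dz)^{1/2}$, so only the Neveu-Schwarz structure extends over the puncture.

Fix an isometric embedding $N\subset\R^q$ with second fundamental form $A$. Differences such as $\phi-\gamma$ and $\psi-\sigma$, and all partial derivatives, are taken in $\R^q$ or $\C^q$. We shall use three known theorems.

\begin{theorem}[$\epsilon$-regularity, \cite{CJLW2}]\label{eps}
There are $\epsilon_0,C>0$, depending only on $N$, such that every smooth Dirac-harmonic map on the unit disk with $\epsilon=E(\phi,\psi;D)\le\epsilon_0$ satisfies
\[
\|d\phi\|_{C^1(D_{1/2})}+\|\psi\|_{C^1(D_{1/2})}\le C\epsilon^{1/4}.
\]
\end{theorem}

The estimates in \cite{CJLW2} are stated in $W^{1,r}$ for every $r<\infty$. Schauder theory turns them into the form above.

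\begin{theorem}[\cite{CJLW2}]\label{remNS}
A smooth Dirac-harmonic map of finite energy on $D\setminus\{0\}$ with the Neveu-Schwarz spin structure extends smoothly to $D$.
\end{theorem}

\begin{theorem}[\cite{CJLW1,Za}, and {\cite[Theorem 1.1]{Z1}} for varying metrics]\label{loc}
Let $U$ be a spin surface, exhausted by open sets $U_n$ with metrics $h_n\to h$ in $C^\infty_{loc}$. Let $(\phi_n,\psi_n)$ be smooth Dirac-harmonic maps on $(U_n,h_n)$ with bounded energy. Then a subsequence converges in $C^\infty_{loc}$ outside a finite set $S$ to a smooth Dirac-harmonic map $(\phi,\psi)$ on $(U,h)$. There are finitely many smooth Dirac-harmonic spheres $(\omega^a,\zeta^a)$ such that
\[
E(\phi_n;G)\to E(\phi;G)+\sum_aE(\omega^a),\qquad E(\psi_n;G)\to E(\psi;G)+\sum_aE(\zeta^a)
\]
for every smooth compact domain $G\subset U$ containing $S$ in its interior.
\end{theorem}

The references state this for closed surfaces. Their proofs take place in small disks around the points of $S$ and give this local form.

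\section{Dirac-harmonic maps from spin cylinders}

We first write \eqref{DH} as one first order system. Extend $A$ and $R$ to $\R^q$ by orthogonal projection onto $TN$, and then complex multilinearly. Put
\[
f_0=2\phi_w=\phi_t-i\phi_\theta,\qquad W=(f_0,f_1,f_2)\in\C^{3q}.
\]
Since $(\partial_t+i\partial_\theta)f_0=\Delta\phi$, the system becomes
\begin{equation}\label{W}
W_t+iW_\theta=Q(\phi,W),
\end{equation}
where
\[
Q(y,W)=\Big(A_y(\bar f_0,f_0)+\re\big(R_y(f_1,f_2)\bar f_0\big),\ A_y(\bar f_0,f_1),\ A_y(\bar f_0,f_2)\Big).
\]
This is a polynomial in $W,\overline W$ with only quadratic and cubic terms, and its coefficients are smooth on $N$. Hence for $y,y'\in N$ and $|W|,|W'|\le\delta\le1$,
\begin{equation}\label{lip}
|Q(y,W)-Q(y',W')|\le C\delta\,\big(|y-y'|+|W-W'|\big).
\end{equation}

Let $\lambda_0=1$ in the Ramond case and $\lambda_0=\frac12$ in the Neveu-Schwarz case, and fix $0<\lambda<\lambda_0$. In the next two statements the constants depend only on $N$, $\lambda$ and $\lambda_0$. We write $\|\cdot\|$ for the $L^2$ norm over $0\le\theta\le2\pi$ and set $\Theta(t)=\|W_\theta(t,\cdot)\|$. Because $\phi_\theta$ has mean zero,
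\begin{equation}\label{wirt}
\|\phi_\theta\|\le\|\phi_{\theta\theta}\|\le\Theta .
\end{equation}

\begin{lemma}\label{decay}
There are $\delta_1,C>0$ such that, if $(\phi,\psi)$ is Dirac-harmonic on $P_{-T,T}$ and $|W|+|W_\theta|\le\delta\le\delta_1$ there, then
\[
\Theta(t)\le C\delta\,e^{-\lambda(T-|t|)}\qquad\text{for }|t|\le T .
\]
\end{lemma}

\begin{proof}
The function $Y=W_\theta$ satisfies $Y_t+iY_\theta=H$ with $H=\partial_\theta\big(Q(\phi,W)\big)$. By \eqref{lip} and \eqref{wirt}, $\|H\|\le C\delta\,\Theta$.

Expand each component of $Y$ in the functions $e^{ik\theta}$, with $k\in\Z$ if it is periodic and $k\in\Z+\frac12$ if it is antiperiodic. As $Y$ is a $\theta$-derivative, it has no term with $k=0$. So only frequencies $|k|\ge\lambda_0$ occur. The coefficients solve $Y_k'=kY_k+H_k$, and thus
\begin{align*}
Y_k(t)&=e^{k(t+T)}Y_k(-T)+\int_{-T}^te^{k(t-s)}H_k(s)\,ds&&(k<0),\\
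Y_k(t)&=e^{k(t-T)}Y_k(T)-\int_t^Te^{k(t-s)}H_k(s)\,ds&&(k>0).
\end{align*}
Parseval's identity and Minkowski's inequality give
\[
\Theta(t)\le e^{-\lambda_0(T-|t|)}\big(\Theta(-T)+\Theta(T)\big)+C\delta\int_{-T}^Te^{-\lambda_0|t-s|}\,\Theta(s)\,ds .
\]
Let $B=\max_{|t|\le T}e^{\lambda(T-|t|)}\Theta(t)$. Using $|s|\le|t|+|t-s|$ in the integral, we get
\[
B\le\Theta(-T)+\Theta(T)+\frac{2C\delta}{\lambda_0-\lambda}\,B .
\]
If $\delta_1$ is small, the last term can be absorbed, and $B\le C\delta$.
\end{proof}

The following estimate is the basis of the paper. It needs no bound on the total energy.

\begin{mainproposition}\label{main}
There are $\epsilon_1,C>0$ with the following property. Let $(\phi,\psi)$ be Dirac-harmonic on $P_{-T-1,T+1}$, with
\[
\epsilon:=\sup_{|t|\le T}E(\phi,\psi;P_{t-1,t+1})\le\epsilon_1 .
\]
Then there is a Dirac-geodesic $(\gamma,\sigma)$ with $|\dot\gamma|+|\sigma|\le C\epsilon^{1/4}$, and with $\sigma=0$ in the Neveu-Schwarz case, such that on $P_{-T,T}$
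\begin{equation}\label{est}
|\phi-\gamma|+|\phi_t-\dot\gamma|+|\phi_\theta|+|\psi-\sigma|\le C\epsilon^{1/4}e^{-\lambda(T-|t|)} .
\end{equation}
Moreover, $\alpha=\int_{\{t\}\times S^1}\mathcal T(\phi,\psi)\,d\theta$ satisfies
\begin{equation}\label{alpha}
\big|\alpha-2\pi|\dot\gamma|^2\big|\le C\epsilon^{1/2}e^{-\lambda T}.
\end{equation}
\end{mainproposition}

\begin{proof}
By Theorem \ref{eps} we have $|W|+|W_\theta|\le\delta:=C\epsilon^{1/4}$ on $P_{-T,T}$. So Lemma \ref{decay} applies if $\epsilon_1$ is small.

Let $(\gamma,\sigma)$ be the Dirac-geodesic with $\gamma(0)=\phi(0,0)$ and $\dot\gamma(0)=\phi_t(0,0)$, and with $\sigma(0)=\psi(0,0)$ in the Ramond case, $\sigma(0)=0$ in the Neveu-Schwarz case. Then $W_0=(\dot\gamma,\sigma)$ solves $W_0'=Q(\gamma,W_0)$, and $|W_0|\le\delta$ for all $t$, since $|W_0|$ is constant. Consider the Lipschitz function
\[
F(t)=\|W-W_0\|+\tfrac\lambda4\|\phi-\gamma\| .
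\]

Each real component of $W(0,\cdot)-W_0(0)$ has a zero in $[0,2\pi]$, because it vanishes at $\theta=0$, or has mean zero, or is antiperiodic. Also $\phi(0,\cdot)-\gamma(0)$ vanishes at $\theta=0$. Together with \eqref{wirt} this shows
\[
F(0)\le C\Theta(0)\le C\delta e^{-\lambda T}.
\]
Next,
\[
(W-W_0)_t=-iW_\theta+Q(\phi,W)-Q(\gamma,W_0),\qquad |(\phi-\gamma)_t|\le|W-W_0| .
\]
So by \eqref{lip}, almost everywhere,
\[
|F'|\le\Theta+C\delta\big(\|\phi-\gamma\|+\|W-W_0\|\big)+\tfrac\lambda4\|W-W_0\|\le\Theta+\tfrac\lambda2F,
\]
provided $\epsilon_1$ is so small that $C\delta\le\lambda^2/8$. For $0\le t\le T$, Gronwall's inequality and Lemma \ref{decay} yield
\[
F(t)\le C\delta e^{-\lambda T}\Big(e^{\lambda t/2}+\int_0^te^{\lambda(t-s)/2}e^{\lambda s}\,ds\Big)\le C\delta e^{-\lambda(T-t)} .
\]
Negative $t$ are treated in the same way. Now \eqref{est} follows by applying $\sup_\theta|u|\le C(\|u\|+\|u_\theta\|)$ to $u=W-W_0$ and to $u=\phi-\gamma$.

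Finally, $\nabla_wf_k=-i\nabla_\theta f_k$ for $k=1,2$ by \eqref{DH}. Therefore
\[
\alpha=\int_{\{0\}\times S^1}\big(f_0\cdot f_0-if_1\cdot\partial_\theta f_2+if_2\cdot\partial_\theta f_1\big)\,d\theta ,
\]
and $|\alpha-2\pi|\dot\gamma|^2|\le C\delta\,(F(0)+\Theta(0))$. This is \eqref{alpha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Pass to the half-cylinder by $z=e^{-w}$. Given $\lambda<1$, choose $t_0$ so that the energy on $[t_0-1,\infty)\times S^1$ is at most $\epsilon_1$. Apply Main Proposition \ref{main} on $P_{t_0,t_0+2T}$ and let $T\to\infty$. The data of the resulting Dirac-geodesics at $t_0$ stay in a compact set. A subsequence therefore converges to a Dirac-geodesic $(\gamma,\sigma)$ with
\[
|W-(\dot\gamma,\sigma)|\le Ce^{-\lambda(t-t_0)}\qquad(t\ge t_0).
\]
Since $|\dot\gamma|$ and $|\sigma|$ are constant and the energy is finite, both vanish. Hence $|W|\le C_\lambda e^{-\lambda t}$ for large $t$, for every $\lambda<1$.

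Put $u_k=if_k/z$ for $k=1,2$. These are single-valued, and $f_k(dw)^{1/2}=u_kz^{1/2}(dz)^{1/2}$. In the coordinate $z$, the system \eqref{DH} reads
\begin{equation}\label{disk}
\partial_{\bar z}u_k=A(\phi_{\bar z},u_k),\qquad
\Delta\phi=4A(\phi_z,\phi_{\bar z})+2\re\big(zR(u_1,u_2)\phi_{\bar z}\big)
\end{equation}
on $D\setminus\{0\}$. Near $0$ we have $|d\phi|+|u_k|\le C_\lambda|z|^{\lambda-1}$ for every $\lambda<1$. So $d\phi$, $u_k$ and the right hand sides of \eqref{disk} lie in $L^r_{loc}(D)$ for all $r<\infty$.

Cutting off a test function in the disk $D_\rho$ produces an error at most $C\rho^{-1}\int_{D_\rho}(|d\phi|+|u_1|+|u_2|)$, which tends to zero with $\rho$. Thus \eqref{disk} holds weakly on $D$. Elliptic regularity gives $\phi\in W^{2,r}_{loc}$ and $u_k\in W^{1,r}_{loc}$. The coefficients of \eqref{disk} are smooth in $z$ and $\phi$, so bootstrapping shows that $\phi,u_1,u_2$ are smooth.
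\end{proof}

\begin{remark}
Let $\phi$ be constant and let $e\neq0$ be a tangent vector at its value. The solution $(f_1,f_2)=(e^{-w}e,0)$ shows that the exponent $1/2$ is optimal. The solution $(f_1,f_2)=(e,0)$ shows that small energy on all dyadic annuli does not suffice in place of finite energy.
\end{remark}

For the rest of this section, let $(\phi_n,\psi_n)$ be Dirac-harmonic maps on $P_{-T_n,T_n}$, where $T_n\to\infty$, with spin structures of a fixed type and energies at most $\Lambda$. Define $\alpha_n$ and $\beta_n$ as in \eqref{ab}, and take $\lambda=\frac14$. Constants may now depend on the sequence, but not on $n$ or $R$.

\begin{proposition}\label{decomp}
Along a subsequence there are $k\ge0$, $R_0\ge1$ and points
\[
-T_n=t_n^0<t_n^1<\dots<t_n^{k+1}=T_n,\qquad d_n^i:=t_n^{i+1}-t_n^i\to\infty,
\]
with the following property. Put $\rho_n(t)=\min_i|t-t_n^i|$. For $0\le i\le k$ there are Dirac-geodesics $(\gamma_n^i,\sigma_n^i)$ with bounded $|\dot\gamma_n^i|+|\sigma_n^i|$, and with $\sigma_n^i=0$ in the Neveu-Schwarz case, such that
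\begin{gather}
|\phi_n-\gamma_n^i|+|\partial_t\phi_n-\dot\gamma_n^i|+|\partial_\theta\phi_n|+|\psi_n-\sigma_n^i|\le Ce^{-\rho_n(t)/4}\label{n1}
\end{gather}
for $t_n^i+R_0\le t\le t_n^{i+1}-R_0$, and
\begin{gather}
\big|\alpha_n-2\pi|\dot\gamma_n^i|^2\big|\le Ce^{-d_n^i/8}.\label{n2}
\end{gather}
\end{proposition}

\begin{proof}
Start with the two points $\pm T_n$. Call $t$ bad for $n$ if $\rho_n(t)\ge1$ and $E(\phi_n,\psi_n;P_{t-1,t+1})>\epsilon_1$. If $\rho_n$ is not uniformly bounded on the bad points, pass to a subsequence with bad points $t_n$ such that $\rho_n(t_n)\to\infty$, and add $t_n$ to the list, in a position independent of $n$. The added points are centers of disjoint cylinders of energy greater than $\epsilon_1$, so this can happen at most $\Lambda/\epsilon_1$ times. At the end there is an $R_0$ such that no $t$ with $\rho_n(t)\ge R_0$ is bad. Apply Main Proposition \ref{main} on $P_{t_n^i+R_0,\,t_n^{i+1}-R_0}$.
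\end{proof}

Let $m_n^i$ be the midpoint of $[t_n^i,t_n^{i+1}]$.

\begin{theorem}\label{cyl}
Along a further subsequence the limits
\[
\mu_i=\lim_{n\to\infty}2\pi|\dot\gamma_n^i|^2d_n^i,\qquad \nu_i=\lim_{n\to\infty}2\pi|\sigma_n^i|^4d_n^i
\]
exist and are finite. With $\mu=\sum_i\mu_i$ and $\nu=\sum_i\nu_i$, the following hold.
\begin{itemize}
\item[(1)] There are finitely many Dirac-harmonic spheres $(\omega^a,\zeta^a)$, each with two Ramond points or none, such that
\begin{align*}
\lim_{R\to\infty}\limsup_{n\to\infty}\Big|E(\phi_n;P_{-T_n+R,T_n-R})-\sum_aE(\omega^a)-\mu\Big|&=0,\\
\lim_{R\to\infty}\limsup_{n\to\infty}\Big|E(\psi_n;P_{-T_n+R,T_n-R})-\sum_aE(\zeta^a)-\nu\Big|&=0 .
\end{align*}
\item[(2)] $\mu=\lim2T_n|\re\alpha_n|$, and $|\im\alpha_n|\le Ce^{-T_n/(4k+4)}$.
\item[(3)] $\nu_i=\lim\frac{d_n^i}{2\pi}\beta_n(m_n^i)^2$, and $\nu=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{2\pi}\int_{\{\beta_n\le\delta\}}\beta_n^2\,dt$.
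\end{itemize}
\end{theorem}

\begin{proof}
For $R\ge R_0$ put $J_n^i(R)=P_{t_n^i+R,\,t_n^{i+1}-R}$. Integrating \eqref{n1} gives, for large $n$,
\begin{equation}\label{n3}
\begin{split}
\big|E(\phi_n;J_n^i(R))-2\pi|\dot\gamma_n^i|^2(d_n^i-2R)\big|&\le Ce^{-R/4},\\
\big|E(\psi_n;J_n^i(R))-2\pi|\sigma_n^i|^4(d_n^i-2R)\big|&\le Ce^{-R/4}.
\end{split}
\end{equation}
With $R=R_0$, the energy bound shows that $(|\dot\gamma_n^i|^2+|\sigma_n^i|^4)\,d_n^i$ is bounded. So $\mu_i$ and $\nu_i$ exist along a subsequence, and $|\dot\gamma_n^i|+|\sigma_n^i|\to0$. By \eqref{n3}, $\mu_i$ and $\nu_i$ are the limiting energies of $\phi_n$ and $\psi_n$ on $J_n^i(R)$, when first $n\to\infty$ and then $R\to\infty$.

(1) The rest of $P_{-T_n+R,T_n-R}$ consists of the cylinders $P_{t_n^i-R,\,t_n^i+R}$ with $1\le i\le k$. Apply Theorem \ref{loc} on $\R\times S^1$ to the translates $(\phi_n,\psi_n)(t_n^i+t,\theta)$. We obtain finitely many smooth spheres and a limit of finite energy on $\R\times S^1=S^2\setminus\{0,\infty\}$. The limit extends to $S^2$ by Theorem \ref{remNS} in the Neveu-Schwarz case. In the Ramond case it extends with two Ramond points by Theorem \ref{thmA}. As $R\to\infty$, these spheres account for all the energy on the cylinders $P_{t_n^i-R,\,t_n^i+R}$.

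(2) By \eqref{n2}, $\mu_i=\lim|\re\alpha_n|\,d_n^i$. Sum over $i$ and use $\sum_id_n^i=2T_n$. For the imaginary part, use \eqref{n2} on the longest interval, whose length is at least $2T_n/(k+1)$.

(3) On $J_n^i(R_0)$, \eqref{n1} gives
\[
\big|\beta_n(t)-2\pi|\sigma_n^i|^2\big|\le C_1e^{-\rho_n(t)/4}.
\]
The first formula follows by taking $t=m_n^i$. For the second, let $\delta$ be small and put $R=4\log(2C_1/\delta)\ge R_0$. For large $n$ we have $\beta_n\le\delta$ wherever $\rho_n\ge R$, and
\[
\frac1{2\pi}\int_{\{\rho_n\ge R\}}\beta_n^2\,dt=\sum_i2\pi|\sigma_n^i|^4(d_n^i-2R)+O(e^{-R/4})=\nu+o(1)+O(\delta).
\]
The set $\{\rho_n<R\}$ has measure $2(k+1)R$. It contributes at most $2(k+1)R\delta^2$ to the integral over $\{\beta_n\le\delta\}$, and this tends to zero with $\delta$.
\end{proof}

\section{Dirac-harmonic maps from degenerating spin surfaces}

We recall the standard description of the degeneration \cite{Hu,Z1,Z2}. After passing to a subsequence, the complement of the collapsing geodesics in $M_n$ is identified with $M$ so that the spin structure is fixed and $(h_n,c_n)$ converges in $C^\infty_{loc}$. The coordinates of $P_n^j$, measured from either end, converge to cylindrical coordinates at the corresponding puncture. Consequently, for each $R\ge0$ the surfaces
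\[
M_n(R)=M_n\setminus\bigcup_j\,(-T_n^j+R,\,T_n^j-R)\times S^1
\]
converge smoothly to a compact domain $M(R)\subset M$, and these domains exhaust $M$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Theorem \ref{loc}, applied on $M$, gives the limit $(\phi,\psi)$, a finite set $S$ and finitely many smooth spheres. The limit has finite energy. It extends over the Neveu-Schwarz punctures by Theorem \ref{remNS} and over the Ramond punctures by Theorem \ref{thmA}.

For large $R$ the set $S$ lies in the interior of $M(R)$. Then the energies on $M_n(R)$ converge to those of $(\phi,\psi)$ on $M(R)$ plus those of the spheres. On each collar apply Proposition \ref{decomp} and Theorem \ref{cyl}, with $I_n^{j,i}=[t_n^i,t_n^{i+1}]$. Add the contributions and let $R\to\infty$. Since $\alpha_n^j\to0$ by \eqref{n2}, we may replace $2T_n^j$ by $2\pi^2/l_n^j$ in the formula for $\mu^j$. This proves \eqref{id1} and \eqref{id2}.

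Formula \eqref{intr} and the bound on $\im\alpha_n^j$ are contained in Theorem \ref{cyl}. At a Neveu-Schwarz node all $\sigma_n^i$ vanish, so $\nu^j=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
The limiting neck energies are the nonnegative numbers $\mu^j$ and $\nu^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The estimate \eqref{shadow} is \eqref{n1}. By \eqref{n2},
\[
\big|v_n-\sqrt{|\re\alpha_n|/2\pi}\,\big|\le Ce^{-d_n/16}.
\]
Hence the length $v_nd_n$ tends to $\ell$ along a subsequence.

Suppose $\ell>0$ and put
\[
\hat\gamma_n(s)=\gamma_n(m_n+s/v_n),\qquad \hat\sigma_n(s)=v_n^{-1/2}\sigma_n(m_n+s/v_n).
\]
This is a Dirac-geodesic of unit speed with $|\hat\sigma_n|^2=\kappa_n:=|\sigma_n|^2/v_n$. For $s$ in a compact subset of $(-\ell/2,\ell/2)$ we have $\dist(t,\partial I_n)\ge c/v_n$ with $c>0$. As $v_n\to0$, the right hand side of \eqref{shadow} is $o(v_n)$ there. So it suffices to find the limits of the Dirac-geodesics.

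If $\kappa<\infty$, the initial data of $(\hat\gamma_n,\hat\sigma_n)$ subconverge. Then (1) follows from continuous dependence for the ordinary differential equation \eqref{dg}.

If $\kappa=\infty$, put $\tilde\sigma_n=\hat\sigma_n/|\hat\sigma_n|$. Then
\[
\tilde\sigma_n'=A(\hat\gamma_n',\tilde\sigma_n),\qquad
\Omega(\tilde\sigma_n)\hat\gamma_n'=\kappa_n^{-1}\big(\hat\gamma_n''-A(\hat\gamma_n',\hat\gamma_n')\big).
\]
The pairs $(\hat\gamma_n,\tilde\sigma_n)$ are uniformly Lipschitz. A subsequence converges locally uniformly, and the derivatives converge weakly-$*$ in $L^\infty$. The first equation passes to the limit and says that $\sigma$ is parallel. In the second, the left side converges weakly-$*$ to $\Omega(\sigma)\dot\gamma$, while the right side tends to zero in the sense of distributions. This proves (2).

Finally, suppose that the map energy $\mu_i=\lim2\pi v_n^2d_n$ of the neck is positive. Then $v_nd_n\to\infty$, and $\kappa_n^2=|\sigma_n|^4/v_n^2\to\nu_i/\mu_i<\infty$.
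\end{proof}

\begin{remark}\label{collars}
The hyperbolic metrics were used only to produce the collars. The proofs apply to any disjoint holomorphic cylinders $P_n^j$ with the convergence properties recalled at the start of this section, with $2T_n^j$ in place of $2\pi^2/l_n^j$. In parts (2) and (3) of Theorem \ref{thmD} we use explicit cylinders of this kind.
\end{remark}

\section{Dirac-harmonic maps with energy loss at Ramond nodes}

Write $S^2=\C\cup\{\infty\}$ with coordinate $Z$, so that $|\partial_Z|^2=2(1+|Z|^2)^{-2}$. Let $\phi$ be a holomorphic map into $S^2$ and $f_1(dw)^{1/2}$ a holomorphic section of $L\otimes\phi^*T^{1,0}S^2$, and let $f_2=0$. Then \eqref{DH} holds and $\mathcal T\equiv0$. Solutions of this kind are well known; see for instance \cite{Ya}.

\begin{proof}[Proof of Theorem \ref{thmD} (1)]
Let $r$ be the number of Ramond nodes, $L_n$ the spin bundle of $M_n$, and $g_c$ the genera of the components of $\overline M$. Counting Euler characteristics gives $\sum_c(1-g_c)=1-g+p$.

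Extend the spin bundle of $M$ to a line bundle $\overline L$ on $\overline M$, generated by $(dz)^{1/2}$ at Neveu-Schwarz punctures and by $z^{1/2}(dz)^{1/2}$ at Ramond punctures. Then $\overline L^2$ is the canonical bundle twisted by minus the $2r$ Ramond punctures, so $\deg\overline L=\sum_c(g_c-1)-r$.

Choose a finite set $X\subset M$ with so many points on every component that all the line bundles below have vanishing $H^1$. Shortening the collars by a fixed amount, we may assume that $X$ lies in the interior of $M(0)$. By the Riemann-Roch theorem, the spaces
\[
V_n=H^0(M_n,L_n(X)),\qquad U_n=H^0(M_n,\mathcal O(X))
\]
have dimensions $|X|$ and $|X|+1-g$.

\emph{Step 1: limits of $V_n$ and $U_n$.} Give both spaces the $L^2$ norm over $M_n(2)$ minus small fixed disks around the points of $X$. Interior estimates bound an element by its norm on the circles $t=\pm T_n^j$ and on slightly larger circles around $X$. The maximum principle then bounds it on the collars and, after multiplication by a local coordinate, near $X$. If $f$ is its coefficient on $P_n^j$, the Laurent expansion gives
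\begin{equation}\label{laurent}
|f-c_n^j|\le C\,\|f\|\,e^{-(T_n^j-|t|)/2}.
\end{equation}
Here $\|f\|$ is the norm just defined, and $c_n^j$ is the constant Laurent coefficient, which is zero if $f$ is antiperiodic.

By Montel's theorem, orthonormal bases of $V_n$ and $U_n$ subconverge to orthonormal systems on $M$. Their spans $V$ and $U$ have dimensions $|X|$ and $|X|+1-g$. We may assume that the linear functionals $c_n^j$ converge as well.

\emph{Step 2: the spinors.} Let $\mathbf c_n:V_n\to\C^r$ collect the coefficients $c_n^j$ at the Ramond nodes, and let $\mathbf c:V\to\C^r$ be its limit. By \eqref{laurent}, an element of $\ker\mathbf c$ has coefficient $O(|z|^{1/2})$ with respect to $(dw)^{1/2}$ at every puncture. At a Ramond puncture this coefficient is single-valued, hence $O(|z|)$. Thus $\ker\mathbf c\subset H^0(\overline M,\overline L(X))$, and this space has dimension
\[
\deg\overline L+|X|+\sum_c(1-g_c)=|X|-r .
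\]
So $\mathbf c$ is onto. For large $n$ the maps $\mathbf c_n$ therefore have uniformly bounded right inverses.

\emph{Step 3: the maps.} By \eqref{laurent}, each element of $U$ is a meromorphic function on $\overline M$ with equal values at the two punctures of every node. Fix $x\in X$. We may assume that $\mathcal O(X-x)$ twisted by minus all $2p$ punctures has vanishing $H^1$. Then the $p$ matching conditions are independent on $H^0(\overline M,\mathcal O(X-x))$. So the matching functions without a pole at $x$ form a space of dimension
\[
|X|-1+\sum_c(1-g_c)-p=|X|-g<\dim U .
\]
A generic $u\in U$ therefore has a pole at every point of $X$.

Choose $\phi_n\in U_n$ converging to $u$. As maps into $S^2$, the $\phi_n$ have degree $|X|$ for large $n$ and converge in $C^\infty_{loc}(M)$. By \eqref{laurent} and Cauchy's estimate, $|d\phi_n|\le Ce^{-(T_n^j-|t|)/2}$ on the collars. The constant Laurent coefficients $u_n^j$ of $\phi_n$ are bounded.

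\emph{Step 4: the energy.} At each Ramond node define $a_n^j\ge0$ by
\[
16\pi T_n^j\,(a_n^j)^4=\nu^j\,(1+|u_n^j|^2)^4 .
\]
Then $a_n^j\to0$. By Step 2 there are $\eta_n\in V_n$ with $\mathbf c_n(\eta_n)=(a_n^j)_j$ and $\|\eta_n\|\to0$. Put $\psi_n=(\eta_n\otimes\partial_Z,0)$. The field $\partial_Z$ vanishes at $\infty$, so it cancels the poles of $\eta_n$. Hence $(\phi_n,\psi_n)$ is a smooth Dirac-harmonic map with $\mathcal T\equiv0$, and $\psi_n\to0$ in $C^\infty_{loc}(M)$.

On $P_n^j$, with $a_n^j=0$ at Neveu-Schwarz nodes, \eqref{laurent} gives
\[
\Big|\,|\psi_n|^4-\frac{4(a_n^j)^4}{(1+|u_n^j|^2)^4}\Big|\le C\|\eta_n\|^4e^{-(T_n^j-|t|)/2}.
\]
The collar has area $4\pi T_n^j$. So $E(\psi_n;P_n^j)$ tends to $\nu^j$ at a Ramond node and to $0$ at a Neveu-Schwarz node. The estimates also show that no bubbles form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
If all nodes are of Neveu-Schwarz type, use Theorem \ref{thmB}. Otherwise use Theorem \ref{thmD} (1) with some $\nu^j>0$.
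\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD} (2)]
Divide $S^1$ into $2g-1$ consecutive arcs $A_1,\dots,A_{2g-1}$ of equal length. In $[0,d]\times S^1$, glue $\{d\}\times A_k$ to $\{0\}\times A_{2g-k}$ by a translation. The result $\Sigma_d$ is a $4g$-gon with opposite sides identified, so it is a closed Riemann surface of genus $g$ with a single vertex $x$.

The form $dw$ extends to a holomorphic $1$-form on $\Sigma_d$ whose only zero is $x$, of order $2g-2$. Thus $L=\mathcal O((g-1)x)$ is a spin structure, and it has a holomorphic section $\eta$ with $\eta^2=dw$. The complement of $[1,d-1]\times S^1$ does not depend on $d$. So $\Sigma_d$ degenerates with one node as $d\to\infty$. This node is of Ramond type, since $\eta=(dw)^{1/2}$ is single-valued.

Let $(\gamma,\sigma)$ be a Dirac-geodesic of unit speed and period $\Pi$, and let $\mu>0$. Set
\[
v_n=\frac{\mu}{4\pi n\Pi},\qquad d_n=\frac{2n\Pi}{v_n},\qquad
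\phi_n=\gamma(v_nt),\qquad \psi_n=\sqrt{v_n}\,\sigma(v_nt)\,\eta .
\]
The function $t$ is a smooth map $\Sigma_{d_n}\to\R/d_n\Z$, being locally the real part of a primitive of $dw$. Hence $(\phi_n,\psi_n)$ is well defined and smooth on $\Sigma_{d_n}$. It solves \eqref{DH} away from $x$, and by continuity at $x$. Its energies are $E(\phi_n)=\mu$ and $E(\psi_n)=\mu|\sigma|^4$. Since $v_n\to0$, there are no bubbles and all the energy goes into the neck. The rescaled neck, centered at $t=d_n/2$, is $(\gamma,\sigma)$.

Every closed manifold has a closed geodesic $\gamma$, by the theorem of Lyusternik and Fet. Taking $\sigma=(b\dot\gamma,0)$ with $b\ge0$, we obtain all pairs $(\mu,\nu)$ with $\mu>0$. For $\mu=0$, take any $d_n\to\infty$, a constant map, a unit tangent vector $e$, and $\psi_n=\big((\nu/2\pi d_n)^{1/4}e\,\eta,\,0\big)$.

Finally, let $\gamma$ be a positively oriented circle of radius $\varrho<\pi/2$ in $S^2$, with a parallel oriented orthonormal frame $X_1,X_2$. Put $\sigma=\sqrt{\cot\varrho}\,(X_2,X_1)$. Then $\Omega(\sigma)$ is $\cot\varrho$ times the rotation through $\pi/2$, so \eqref{dg} holds. The holonomy around the circle is the rotation through $2\pi(1-\cos\varrho)$. Hence $(\gamma,\sigma)$ is periodic when $\cos\varrho$ is rational, and $\gamma$ is not a geodesic.
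\end{proof}

\begin{remark}
The circles just used appear in \cite{CJSZ}. B\'ek\'esi \cite{Be} and Jost and J.~Zhu \cite{JZ2} used periodic Dirac-geodesics to construct Dirac-harmonic maps from tori whose map part is not harmonic. The surfaces $\Sigma_d$ carry this construction over to every genus.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmD} (3)]
Let $G$ be a polynomial of degree $2g-1$ with $G(0)=1$ and with simple zeros, all in $|x|>2$. For $T_n\to\infty$, let $M_n$ be the hyperelliptic curve
\[
y^2=(x^2-e^{-2T_n})\,G(x).
\]
It has genus $g$ and degenerates with one node. A collar is given by
\[
x=e^{-T_n}\cosh w,\qquad y=e^{-T_n}\sinh w\,\sqrt{G(x)},\qquad |t|\le T_n .
\]
The only zero of $dx/y$ is the point at infinity, and it has order $2g-2$. So $dx/y=\eta^2$ for a holomorphic section $\eta$ of a spin structure. On the collar $\eta=G(x)^{-1/4}(dw)^{1/2}$, and the node is of Ramond type.

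Choose $S_n\to\infty$ with $T_n-S_n\to\infty$. For $a,b\ge0$ put $a_n=aS_n^{-1/4}$, $b_n=b\,(T_n-S_n)^{-1/4}$ and
\[
\phi_n=2e^{T_n-S_n}x,\qquad \psi_n=\big(\eta\otimes(a_n+b_nZ^2)\,\partial_Z,\ 0\big).
\]
This is a Dirac-harmonic map of degree two with $\mathcal T\equiv0$. Outside the collar, $\phi_n\to\infty\in S^2$ and $\psi_n\to0$. On the collar, $\phi_n=e^{w-S_n}+e^{-w-S_n}$, so bubbles form exactly at $t=\pm S_n$, and
\[
|\psi_n|^4=\frac{4\,|a_n+b_n\phi_n^2|^4}{|G(x)|\,(1+|\phi_n|^2)^4}.
\]
This density differs from $4a_n^4$ for $|t|\le S_n$, and from $4b_n^4$ for $S_n\le|t|\le T_n$, by at most
\[
C(a_n+b_n)^4\big(e^{-||t|-S_n|}+e^{|t|-T_n}\big).
\]
The integral of this error tends to zero. Hence the energy is bounded, the middle neck carries spinor energy $16\pi a^4$ in the limit, and each outer neck carries $8\pi b^4$. The numbers $a$ and $b$ are arbitrary, and we may choose $S_n=o(T_n)$.
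\end{proof}

\begin{remark}
The maps in parts (1) and (3) are holomorphic, so they minimize the energy in their homotopy classes. Stability of the maps therefore does not prevent the loss of spinor energy at a Ramond node.
\end{remark}

\end{document}
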